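\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\title{Complete intersections are Fano visitors by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Kiem, Kim, Lee and Lee that the derived category of a smooth complete intersection embeds into that of a smooth Fano hypersurface in a projective bundle over a projective space. The embedding follows from one long exact sequence and a dimension count.
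\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Fano varieties form a very restricted class, yet their derived categories have components coming from varieties of quite different types. A classical example is due to Bondal and Orlov, who found the derived category of a hyperelliptic curve inside that of an intersection of two quadrics (cf. \cite{BO}). Bondal asked in 2011 whether every variety arises in this way (cf. \cite{BBF}).

\begin{ques}\emph{(Fano visitor problem)}\\
Given a smooth projective variety $Y$, can one embed $D^b(Y)$ fully faithfully into $D^b(X)$ for some smooth Fano variety $X$? When one can, $X$ is a \emph{Fano host} and $Y$ is a \emph{Fano visitor}.
\end{ques}

Early positive answers covered plane curves \cite{BBF} and general quintic 3-folds \cite{ST}, and later ones can be found in \cite{KL, BFR, Tuf}. Our subject is the following result of Kiem, Kim, Lee and Lee.

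\begin{theo}\label{t1}\cite[Theorem 4.1]{KKLL}
A smooth complete intersection $Y\subset\PP^n$ always has a Fano host, and the host can be taken to be a hypersurface in a projective bundle over a projective space.
\end{theo}

The proof in \cite{KKLL} adds linear equations to those of $Y$ and forms the hypersurface $X$ of Cayley's trick. It shows that $X$ is Fano by Kleiman's criterion, and it quotes the embedding from Orlov \cite[Proposition 2.10]{Orl}. The homological work is all in this last step. We know three direct proofs of it: Orlov's \cite[Proposition 2.2]{Orl}, that of Thomas for equations of equal degree \cite[\S3.2]{Tho}, and that of Belmans, Fu and Raedschelders \cite[\S2]{BFR}. Each identifies the normal bundle of a certain $\PP^m$-bundle over $Y$ inside $X$, computes a derived self-intersection in terms of exterior powers of the normal bundle, and applies Bott's vanishing theorem to these powers.

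We keep the host of \cite{KKLL} and Orlov's functor, and we remove all three of these steps. Because $X$ is a divisor, the acyclicity of $\cO(-1),\dots,\cO(-m)$ on $\PP^m$ lets us raise the degree of the relevant $\Ext$ groups by $2m$. For reasons of dimension, nothing survives above degree $2m$. This is the whole argument. It uses no semiorthogonal decomposition theorem, no Grothendieck duality and no Bondal--Orlov criterion. Kleiman's criterion is not needed either, since $K_X^\vee$ is restricted from an ample line bundle on a product of projective spaces.

The degree-raising device is not new. Kuznetsov and Markushevich use it, under the name of linkage class, for sheaves on a cubic 4-fold \cite[\S4]{KM}. In the setting of Cayley's trick, Orlov and Thomas use the same exact triangle to prove essential surjectivity and generation. What we have not found in the literature is that, combined with a dimension count, it also proves full faithfulness.

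Theorem \ref{t1} is proved completely in \S\ref{s2} and \S\ref{s3}. In \S\ref{s4}, which is a supplement, we show that Cayley's trick can be avoided as well if the host is not required to be a hypersurface.

\medskip
\noindent\textbf{Notation}. We work over $\CC$ and write $D^b(X)=D^b(\Coh X)$. A sheaf on a closed subvariety is identified with its direct image on the ambient variety. As in \cite{KKLL}, $\PP E^\vee=\mathrm{Proj}(\mathrm{Sym}\, E)$.

\section{Preliminaries}\label{s2}

This section contains the standard facts on which the proof rests.

\subsection{Fully faithful functors}

An exact functor between abelian categories extends termwise to their derived categories. The next lemma is the usual effaceability argument (cf. \cite[III.1.3A]{Har}).

\begin{lemm}\label{l-crit}
Let $X$ and $Y\subset\PP^n$ be smooth projective varieties and let $\Phi:\Coh Y\to\Coh X$ be exact and fully faithful. Suppose that for each $G\in\Coh Y$,
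\begin{equation}\label{e-van}
\Ext^i_X\big(\Phi(\cO_Y(-a)),\Phi G\big)=0\qquad\text{for all } i>0 \text{ and } a\gg0 .
\end{equation}
Then $\Phi:D^b(Y)\to D^b(X)$ is fully faithful.
\end{lemm}
\begin{proof}
Sheaves generate $D^b(Y)$ as a triangulated category, so it is enough to see that $\Ext^i_Y(F,G)\to\Ext^i_X(\Phi F,\Phi G)$ is bijective for all sheaves $F,G$. This holds for $i\le0$. For $i>0$, choose an exact sequence $0\to K\to V\to F\to0$ with $V=\cO_Y(-a)^{\oplus N}$ and $a\gg0$. By Serre vanishing and \eqref{e-van}, the two groups are the cokernels of
$$\Ext^{i-1}_Y(V,G)\to\Ext^{i-1}_Y(K,G)\quad\text{and}\quad \Ext^{i-1}_X(\Phi V,\Phi G)\to\Ext^{i-1}_X(\Phi K,\Phi G).$$
By induction on $i$, the functor $\Phi$ identifies these two maps.
\end{proof}

Our functors will be composites of a pullback and a pushforward between smooth projective varieties. They have both adjoints \cite[Proposition 5.9]{Huy}, so once they are fully faithful, their images are automatically semiorthogonal components.

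\subsection{Projective bundles}\label{s2.2}

Let $E=\bigoplus_{i=0}^m\cO_{\PP^n}(e_i)$ with all $e_i\ge0$, and put $e=\sum e_i$. Let $q:P=\PP E^\vee\to\PP^n$ be the projection and write $\cO(a,b)=q^*\cO_{\PP^n}(a)\otimes\cO_P(b)$. The $i$-th summand of $E$ gives a section of $\cO(-e_i,1)$, and these $m+1$ sections are homogeneous coordinates on the fibers of $q$.

A surjection $\cO^{\oplus N+1}\to E$ embeds $P$ into $\PP^n\times\PP^N$, and $\cO(a,b)$ is the restriction of $\cO(a)\boxtimes\cO(b)$. Together with the Euler sequence, this gives
\begin{equation}\label{e-amp}
\cO(a,b)\ \text{is ample for } a,b>0,\qquad K_P^\vee=\cO(n+1-e,\,m+1).
\end{equation}
For $G\in\Coh\PP^n$, the projection formula and the cohomology of line bundles on $\PP^m$ give
\begin{equation}\label{e-push}
q_*q^*G=G,\qquad Rq_*\big(q^*G\otimes\cO(a,-k)\big)=0\quad\text{for } 1\le k\le m .
\end{equation}

\section{General complete intersection varieties}\label{s3}

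In this section we prove Theorem \ref{t1}.

\subsection{Construction}

We take the host from \cite[\S4.1]{KKLL}. Let $Y\subset\PP^n$ be a smooth complete intersection of codimension $m+1$, defined by forms $f_0,\dots,f_m$ of degrees $d_0,\dots,d_m\ge1$. Put $e=\sum(d_i-1)$. Regarding $\PP^n$ as a hyperplane in $\PP^{n+1}$ adds a linear equation. This raises $n$ and $m$ by one and does not change $e$. So we may assume
$$n>e\quad\text{and}\quad m\ge1 .$$
Apply \S\ref{s2.2} to $E=\bigoplus\cO_{\PP^n}(d_i-1)$ and let $y_0,\dots,y_m$ be the fiber coordinates. Then $w=\sum f_iy_i$ is a section of $L=\cO(1,1)$. We set
$$X=w^{-1}(0)\subset P,\qquad Z=q^{-1}(Y)\subset X.$$
Note that $Z$ is smooth and has codimension $m$ in $X$.

\begin{lemm}\label{l-fano}
$X$ is a smooth Fano variety.
\end{lemm}
\begin{proof}
At a singular point $(x,y)$ of $X$, differentiating $w$ in the $y_i$ gives $x\in Y$. Differentiating in $x$ then gives $\sum y_i\,df_i(x)=0$ with $y\neq0$, which contradicts the smoothness of $Y$. So $X$ is smooth. It is connected because it is an ample divisor and $\dim P\ge2$. By adjunction and \eqref{e-amp}, $K_X^\vee=\cO(n-e,m)|_X$ is ample.
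\end{proof}

For $F\in\Coh Y$, the sheaf $q^*F$ on $P$ is annihilated by every $f_i$, and hence by $w$. It is therefore a sheaf on $X$, which we denote by $\Phi F$. The functor $\Phi:\Coh Y\to\Coh X$ is exact because $q$ is flat. It is fully faithful because, by \eqref{e-push},
$$\Hom_X(\Phi F,\Phi G)=\Hom_P(q^*F,q^*G)=\Hom_{\PP^n}(F,G)=\Hom_Y(F,G).$$

\subsection{The dimension count}

We first raise degrees by $2m$.

\begin{lemm}\label{l-shift}
For all $F,G\in\Coh Y$ and all $i$,
$$\Ext^i_X(\Phi F,\Phi G)\cong\Ext^{i+2m}_X(\Phi F,\Phi G\otimes L^{-m}).$$
\end{lemm}
\begin{proof}
Write $A=\Phi F$ and $B_k=\Phi G\otimes L^{-k}$, and let $u:X\hookrightarrow P$ be the inclusion. The sheaf $\cO_X$ is resolved by $w:L^{-1}\to\cO_P$, and $w$ annihilates $A$. Hence the cohomology sheaves of $\mathbf{L}u^*u_*A$ are $A\otimes L^{-1}$ in degree $-1$ and $A$ in degree $0$. Truncation gives an exact triangle
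$$A\otimes L^{-1}[1]\lra \mathbf{L}u^*u_*A\lra A .$$
Applying $\Hom_X(-,B_k)$ and adjunction, we get exact sequences
$$\Ext^{j+1}_P(A,B_k)\to\Ext^j_X(A,B_{k-1})\to\Ext^{j+2}_X(A,B_k)\to\Ext^{j+2}_P(A,B_k).$$
For $1\le k\le m$ the outer terms vanish, since \eqref{e-push} gives
$$\Ext^*_P(A,B_k)=\Ext^*_{\PP^n}\big(F,\,Rq_*(q^*G\otimes L^{-k})\big)=0 .$$
So the middle arrow is an isomorphism. Compose these isomorphisms for $k=1,\dots,m$.
\end{proof}

Next we check that nothing lies above degree $2m$. One $m$ is the codimension of $Z$ in $X$, and the other is the fiber dimension of $q$.

\begin{lemm}\label{l-bound}
Let $B\in\Coh X$. Then $\Ext^j_X\big(\Phi(\cO_Y(-a)),B\big)=0$ for all $j>2m$ and $a\gg0$.
\end{lemm}
\begin{proof}
We have $\Phi(\cO_Y(-a))=\cO_Z\otimes\cO(-a,0)$. Put $M_t=\mathcal{E}xt^t_X(\cO_Z,B)$. By the local-to-global spectral sequence, it is enough to show that
$$H^s\big(X,M_t\otimes\cO(a,0)\big)=0\qquad\text{if } t>m \text{ or } s>m .$$
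If $t>m$ then $M_t=0$, because $Z$ is smooth of codimension $m$ in the smooth variety $X$. For the finitely many remaining $t$ and for $a\gg0$, the Leray spectral sequence and Serre vanishing identify this group with $H^0\big(\PP^n,(R^sq_*M_t)(a)\big)$. It vanishes for $s>m$, because the fibers of $q$ have dimension $m$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Let $G\in\Coh Y$. For all $i>0$ and $a\gg0$, Lemmas \ref{l-shift} and \ref{l-bound} give
$$\Ext^i_X\big(\Phi(\cO_Y(-a)),\Phi G\big)\cong\Ext^{i+2m}_X\big(\Phi(\cO_Y(-a)),\Phi G\otimes L^{-m}\big)=0 .$$
By Lemma \ref{l-crit}, $\Phi:D^b(Y)\to D^b(X)$ is fully faithful. By Lemma \ref{l-fano}, $X$ is a smooth Fano variety, and it is a hypersurface in the projective bundle $P$ over $\PP^n$. \qed

\begin{rema}
A reader willing to quote the Bondal--Orlov criterion \cite[Theorem 1.1]{BO} may skip Lemmas \ref{l-crit} and \ref{l-bound}. Since $\dim X=\dim Y+2m$, Lemma \ref{l-shift} shows at once that $\Ext^i_X(\Phi\cO_x,\Phi\cO_x)=0$ for $x\in Y$ and $i>\dim Y$. The other hypotheses of the criterion hold because the sheaves $\Phi\cO_x$ are the structure sheaves of disjoint projective spaces.
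\end{rema}

\section{A host without Cayley's trick}\label{s4}

If we allow the host to be a complete intersection in a projective bundle, then \eqref{e-van} can be read off from a Koszul complex of line bundles. We have not seen the following host elsewhere. It is built to contain $\PP^k\times Y$ with the normal bundle of a standard flip, a situation in which full faithfulness is known \cite[Theorem A(i)]{BFR}. We include the short direct argument.

\begin{prop}\label{p-flip}
Let $Y\subset\PP^n$ be a smooth complete intersection defined by forms $f_1,\dots,f_c$ of degrees $d_1,\dots,d_c$. Put $d=\sum d_i$ and $k=\max(1,d-n)$. Then $Y$ has a Fano host of dimension $\dim Y+2k$.
\end{prop}
\begin{proof}
Apply \S\ref{s2.2} to $\cO^{\oplus n+1}\oplus\cO(1)^{\oplus k}$ over $\PP^k$, and call the projective bundle $T$. Its fiber coordinates are sections $x_0,\dots,x_n$ of $\cO(0,1)$ and $z_1,\dots,z_k$ of $\cO(-1,1)$. The locus $\{z=0\}$ is $\PP^k\times\PP^n$. Let $v_0,\dots,v_k$ be coordinates on $\PP^k$, and let $g_i$ be a general form of degree $d_i$ in the products $v_\alpha z_\beta$. Define
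$$X'=\{f_1(x)+g_1=\dots=f_c(x)+g_c=0\}\subset T .$$

Away from $\{z=0\}$, Bertini's theorem shows that $X'$ is smooth of codimension $c$. The scheme $Z'=X'\cap\{z=0\}=\PP^k\times Y$ is smooth of codimension $c+k$ in $T$. So the same holds for $X'$ along $Z'$, and $z_1,\dots,z_k$ is a regular sequence there. Each fiber of $X'\to\PP^k$ has $Y$ as a linear section of codimension $k$, so it is a complete intersection of positive dimension in $\PP^{n+k}$. Hence $X'$ is connected. By \eqref{e-amp}, $K_{X'}^\vee=\cO(1,n+k+1-d)|_{X'}$ is ample.

The functor $\Psi G=\cO_{\PP^k}\boxtimes G$ from $\Coh Y$ to $\Coh X'$ is exact and fully faithful. The Koszul complex of $z_1,\dots,z_k$ resolves $\Psi(\cO_Y(-a))$, and its $j$-th term is a sum of copies of $\cO(j,-j-a)$, where $0\le j\le k$. We have
$$\Ext^*_{X'}\big(\cO(j,-j-a),\Psi G\big)=H^*\big(\PP^k,\cO(-j)\big)\otimes H^*\big(Y,G(a+j)\big),$$
which is zero unless $j=0$. Therefore $\Ext^i_{X'}\big(\Psi(\cO_Y(-a)),\Psi G\big)=H^i(Y,G(a))$, and Lemma \ref{l-crit} applies by Serre vanishing.
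\end{proof}

\section{Questions and problems}\label{s5}

When $Y$ is Calabi--Yau, $k=1$ and Proposition \ref{p-flip} gives a host of dimension $\dim Y+2$. Ouchi obtained this bound for $c\le2$ and for general $Y$ (cf. \cite[Proposition 3.6]{KKLL}). The hypersurface of \S\ref{s3} has dimension at least $\dim Y+2(c-1)$, so it can be much larger.

\begin{ques}
Does every smooth complete intersection have a Fano host which attains the dimension in Proposition \ref{p-flip} and is also a hypersurface in a projective bundle over a projective space?
\end{ques}

\end{document}
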